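\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\reg}{reg}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{question}[thm]{Question}

\title{Listing and counting Borel-fixed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore and Nagel bounded the number of expansions that produce a saturated
strongly stable ideal with a given Hilbert polynomial. We sharpen their
theorem and decide exactly which sequences of expansions can be completed
to such an ideal. In every characteristic, we then list the saturated
Borel-fixed ideals with a given Hilbert polynomial with polynomial delay,
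and we determine the logarithm of their number up to a factor depending
only on the number of variables. We also show that the largest number of
such ideals for a Hilbert polynomial with Gotzmann number $r$ is
asymptotic to $C\lambda^r/\sqrt r$, and we identify $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

Every component of a Hilbert scheme contains a point given by a saturated
Borel-fixed ideal, and in characteristic zero these ideals are strongly
stable. Explicit work on Hilbert schemes therefore often begins with a list
of all such ideals in $K[x_0,\ldots,x_n]$ with a given Hilbert polynomial
$p$. Algorithms for this task are due to Reeves \cite{Re}, Cioffi, Lella,
Marinari, and Roggero \cite{CLMR}, Moore and Nagel \cite{MN}, Lella
\cite{L}, and, in arbitrary characteristic, Bertone \cite{B}.

Let $a_j$ be the number of summands of degree $j$ in the Gotzmann
representation of $p$, so that $b_0=a_0+a_1+\cdots$ is the Gotzmann number.
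The main result of Moore and Nagel \cite[Theorem 4.4]{MN} says that every
saturated strongly stable ideal with Hilbert polynomial $p$ is reached from
the unit ideal by at most $b_0$ expansions, of which at most $a_j$ take
place in $K[x_0,\ldots,x_{n-j}]$. This controls the cost of one ideal. It
does not control the cost of the search, because most sequences of
expansions may fail to lead to the polynomial $p$.

We strengthen this result in three ways (see Theorem \ref{main}). Every
ideal in question is only $a_0$ expansions away from a lexicographic ideal,
and this is sharp. The upper bounds $a_j$ are missed by at most
$2a_0^{1/2^j}$. Moreover, a strongly stable ideal $J$ with Hilbert
polynomial $p_J$ can be expanded to an ideal with Hilbert polynomial $p$ if
and only if $(p-p_J)(z+\reg J)$ is itself a Hilbert polynomial of suitable
degree.

As a consequence, the saturated Borel-fixed ideals with Hilbert polynomial
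$p$ can be listed, in any characteristic, with delay and space polynomial
in $n$, $a_0$, and $\log b_0$ (see Algorithm \ref{algo}). To our knowledge,
no algorithm was known whose total running time is polynomial in $n$,
$b_0$, and the length of the list.

Moore and Nagel also asked for the length of the list
\cite[Question 7.1]{MN}. They gave an upper bound whose logarithm can be
quadratic in $b_0$. The cases of one or two ideals have since been
classified (see \cite{St}, \cite{Ra}). We prove that for fixed $n$ and
large $a_0$ the number of ideals is
\[
\exp\big(\Theta(a_0^{1-1/n})\big),
\]
uniformly in $p$ (see Theorem \ref{fixed}). If $n$ is unrestricted, its
maximum over all polynomials with Gotzmann number $r$ is
\[
(C+o(1))\,\lambda^r/\sqrt r
\]
(see Theorem \ref{worst}). The base $\lambda$ lies between $2.5$ and $4$.
In characteristic zero it is determined by the generating function of the
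order-reversing maps on Young's lattice.

Section \ref{sec:exp} sets up expansions in arbitrary characteristic, and
Section \ref{sec:main} contains the main theorem. We count ideals in a fixed
ring in Section \ref{sec:fixed}, since this is needed for the algorithm in
Section \ref{sec:alg}. The maximal number of ideals is found in Section
\ref{sec:worst}. In Section \ref{sec:final} we compare our results with
earlier ones and state what remains open.

\section{Borel ideals and their expansions}\label{sec:exp}

Let $R=K[x_0,\ldots,x_n]$, where $n\ge2$. Put
$S_j=K[x_0,\ldots,x_{n-j-1}]$ and $S=S_0$. All ideals are nonzero monomial
ideals. We identify ideals and subrings with their sets of monomials, and we
call the Hilbert polynomial $p_I$ of $R/I$ the Hilbert polynomial of $I$.

Let $u=x_{i_1}\cdots x_{i_t}$ with $i_1\le\cdots\le i_t$. Its
\emph{prefixes} are the monomials $x_{i_1}\cdots x_{i_k}$ with
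$0\le k\le t$, and its \emph{parent} is the prefix of degree $t-1$. We set
$\max(u)=i_t$ and $\max(1)=0$. The symbol $>_{lex}$ denotes the pure
lexicographic order on monomials of all degrees, with $x_0>\cdots>x_n$.

Throughout, $\ell$ is fixed and is either zero or a prime.

\begin{defn}
A \emph{move} replaces a monomial $u$ by some $ux_i$ or by some
$u(x_i/x_k)^s$. In the second case we require $i<k$, $s\ge1$, and
$\binom ts\notin\ell\mathbb Z$, where $t$ is the exponent of $x_k$ in $u$.
We write $u\preceq v$ if a sequence of moves leads from $u$ to $v$. An
ideal is \emph{Borel} if it is closed under moves.
\end{defn}

For $\ell=0$ these are the strongly stable ideals, which are Borel for
every $\ell$. Over an infinite field of characteristic $\ell$ the Borel
ideals are the Borel-fixed ideals \cite[Theorem 15.23]{E}. Both the
lexicographic and the degree lexicographic order refine $\preceq$. A full
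power of a variable can always be moved. In particular,
\begin{equation}\label{chain}
ux_k\prec ux_i\qquad\text{if $i<k$ and $x_k\nmid u$.}
\end{equation}

If $I$ is Borel, then so is $I_j=I:x_{n-j}^\infty$. It arises from $I$ by
setting $x_{n-j}=\cdots=x_n=1$. Furthermore, $I_0$ is the saturation of
$I$, $I_n=(1)$, and $I_{j+1}\cap S_j$ is the saturation of $I_j\cap S_j$
(see \cite[Proposition 15.24]{E}).

\begin{defn}
Let $J$ be a Borel ideal generated in $S_j$, where $0\le j<n$. A
$\preceq$-minimal monomial $u$ of $J$ is called \emph{expandable}. Its
\emph{expansion at level $j$} is the ideal $J'$ generated by
$(J\cap S_j)\setminus\{u\}$.

A \emph{path} is a sequence of expansions, called its \emph{steps}, that
starts at $(1)$ and has weakly decreasing levels. It is \emph{ordered} if
within each level the expanded monomials increase in the degree
lexicographic order.
\end{defn}

Setting $x_{n-j}=\cdots=x_n=1$ preserves $\preceq$. Hence minimality can be
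tested in $S_j$, the ideal $J'$ is saturated and Borel, and
\begin{equation}\label{cone}
J\setminus J'=u\,K[x_{n-j},\ldots,x_n].
\end{equation}
For $\ell=0$ this is the expansion of \cite{MN}, performed in
$K[x_0,\ldots,x_{n-j}]$. It replaces the minimal generator $u$ by the
minimal generators $ux_i$ with $\max(u)\le i<n-j$.

The next fact underlies the algorithms in \cite{MN} and \cite{L}.

\begin{lem}\label{unique}
Each saturated Borel ideal $I$ is the end of a unique ordered path. Any
path to $I$ expands at level $j$ precisely the monomials of $S_j$ in
$I_{j+1}\setminus I_j$.
\end{lem}

\begin{proof}
An expansion at a level below $j$ does not change the saturation with
respect to $x_{n-j}$. So a path to $I$ is at $I_j$ after its steps of level
at least $j$. This gives the second claim and uniqueness. For existence,
remove the finitely many monomials of $S_j\cap(I_{j+1}\setminus I_j)$ in
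increasing degree lexicographic order. Each is minimal when its turn comes.
\end{proof}

For the end $J$ of a path, let $\rho(J)$ be one more than the largest degree
of an expanded monomial, with $\rho((1))=0$. Let $H(J)$ be the set of
monomials in $J$ that have no proper prefix in $J$. This is the Pommaret
basis of $J$ (see \cite{B}). It contains the minimal generators, and $J$ is
the disjoint union of the sets $wK[x_{\max(w)},\ldots,x_n]$ with
$w\in H(J)$.

\begin{lem}\label{parent}
Let $J\ne(1)$ be the end of a path.
\begin{itemize}
\item[(a)] The parent of any $w\in H(J)$ was expanded. If this happened at
level $j$, then $w\in S_j$.
\item[(b)] The expandable monomials of $J$ have distinct parents, and their
degrees are at most $\rho(J)$.
\item[(c)] If $\ell=0$, then $J$ has an expandable monomial of degree
$\rho(J)$, and $\rho(J)=\reg J$.
\end{itemize}
\end{lem}

\begin{proof}
The parent of $w$ is not in $J$, so it lies in a set \eqref{cone} for some
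step of the path. As $w$ is not in this set, $\max(w)<n-j$. Thus the parent
is $u$, which proves (a). Monomials with the same parent are comparable by
\eqref{chain}, and (b) follows.

If $\ell=0$, an expansion in degree $\rho(J)-1$ has created minimal
generators of degree $\rho(J)$, and these were never expanded. The
lexicographically smallest minimal generator of that degree is expandable
\cite[Lemma 3.10]{MN}. Finally, $\reg J$ is the largest degree of a minimal
generator \cite{EK}.
\end{proof}

In particular, all proper prefixes of an expanded monomial were expanded
before it. We call a step starting at $J$ \emph{high} if it expands a
monomial of degree $\rho(J)$, and \emph{low} otherwise. A high step raises
$\rho$ by one, whereas a low step preserves it. So a path to $J$ has exactly
one high step in each degree below $\rho(J)$. A high step is
\emph{standard} if it uses the lexicographically smallest expandable
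monomial of its degree.

\section{Expansions towards a given Hilbert polynomial}\label{sec:main}

Put $B_j(t)=\binom{z-t+j}{j}\in\mathbb Q[z]$ and $B_{-1}(t)=0$, so that
\begin{equation}\label{pascal}
B_j(t)=B_j(t+1)+B_{j-1}(t).
\end{equation}
By \eqref{cone}, a step of level $j$ and degree $t$ adds $B_j(t)$ to the
Hilbert polynomial. For $\alpha=(\alpha_0,\ldots,\alpha_{n-1})\in\N^n$ write
$\beta_j=\sum_{i\ge j}\alpha_i$ and
\[
P_\rho(\alpha)=\sum_{j=0}^{n-1}\ \sum_{\beta_{j+1}\le k<\beta_j}B_j(\rho+k).
\]
Given $\rho$, one recovers $\alpha_{n-1},\ldots,\alpha_0$ successively from
this polynomial by comparing leading coefficients. By Macaulay's theorem in
the form of Gotzmann \cite{G}, the Hilbert polynomials of nonzero ideals of
$R$ are exactly the polynomials $P_0(a)$. We fix
\[
p=P_0(a)\ne0,\qquad b_j=\sum_{i\ge j}a_i.
\]
These are the integers $a_j$ and $b_j$ of \cite[Theorem 2.3]{MN}.

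Let $j_1\ge\cdots\ge j_{b_0}$ be the sequence in which $j$ occurs $a_j$
times. Define
\[
m_k=x_{n-1-j_1}\cdots x_{n-1-j_k},\qquad L_k=\{u: u\ge_{lex}m_k\}.
\]
The $L_k$ are saturated lexsegment ideals, that is, lexicographic ideals.
By \eqref{cone}, $L_k$ is the expansion of $m_{k-1}$ in $L_{k-1}$ at level
$j_k$. Thus $L_0,\ldots,L_{b_0}$ is a path of standard steps, and $L_{b_0}$
has Hilbert polynomial $p$.

We begin with a numerical lemma. It is a quantitative form of Dub\'e's
procedure for making a cone decomposition exact (see \cite{D}, \cite{N}).
We denote the unit vectors of $\N^n$ by $\varepsilon_j$.

\begin{lem}\label{carry}
If $t<\rho+\beta_{j+1}$, then $P_\rho(\alpha)+B_j(t)=P_\rho(\alpha')$ for
some $\alpha'\ge\alpha$ with the following properties:
\begin{itemize}
\item[(i)] $\alpha'_j=\alpha_j+1$, and $\alpha'_i=\alpha_i$ for $i>j$;
\item[(ii)] $\alpha'_0-\alpha_0\ge\rho+\beta'_1-1-t$ if $j\ge1$;
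\item[(iii)] $\alpha'_{i-1}-\alpha_{i-1}\ge
\binom{\alpha'_i+1}2-\binom{\alpha_i+1}2$ for $1\le i<n$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. By \eqref{pascal},
\[
P_\rho(\alpha)+B_j(t)=P_\rho(\alpha+\varepsilon_j)
+\sum_{t\le k<\rho+\beta_j}B_{j-1}(k)
+\sum_{i=1}^{j-1}\ \sum_{\beta_{i+1}\le k<\beta_i}B_{i-1}(\rho+k).
\]
Every summand of the two sums has the form $B_h(t')$ with $h<j$ and
$t'<\rho+\beta_{h+1}$. This inequality persists when $\alpha$ increases. So
we can absorb the summands one at a time by induction, which gives
$\alpha'$ and (i).

For $i<j$, Inequality (iii) is the sum of the corresponding inequalities
for the absorbed summands. For $i=j$ it holds because
$\alpha'_{j-1}-\alpha_{j-1}=\rho+\beta_j-t\ge\alpha_j+1$, and for $i>j$ it
is trivial. If $j=1$, the same equation gives (ii). If $j>1$, absorb
$B_{j-1}(t)$ last and apply (ii) to this final summand.
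\end{proof}

\begin{defn}
A path to $J$ is \emph{viable} if $p-p_J=P_{\rho(J)}(\alpha)$ for some
$\alpha\in\N^n$ that vanishes above the level of the last step. We call
$\alpha$ the \emph{budget}. The empty path is viable with budget $a$.
\end{defn}

The paths with budget zero are the paths to ideals with Hilbert polynomial
$p$.

\begin{lem}\label{budget}
Suppose a viable path with budget $\alpha$ ends with a step $J\to J'$ of
level $j$ and degree $t$. Then the path to $J$ is viable. Its budget is
$\alpha+\varepsilon_j$ if the step is high, and it is the vector $\alpha'$
of Lemma \ref{carry}, with $\rho=\rho(J)$, if the step is low.
\end{lem}

\begin{proof}
We have $p-p_J=p-p_{J'}+B_j(t)$. For a low step, apply Lemma \ref{carry}.
For a high step, use that $\alpha$ vanishes above $j$, so
\begin{equation}\label{high}
B_j(\rho)+P_{\rho+1}(\alpha)=P_\rho(\alpha+\varepsilon_j).\qedhere
\end{equation}
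\end{proof}

Thus the budget decreases along a viable path. The level $j$ of each step is
the largest index at which the current budget is nonzero, and the step
lowers this entry by one. The next lemma shows that there is little freedom
at positive levels. Put
\[
E_D=(D+1)^{4\sqrt{2D}}.
\]

\begin{lem}\label{rigid}
Fix $D\ge0$, and consider the viable paths that have no step of level $0$
and whose budget satisfies $a_0-\alpha_0\le D$.
\begin{itemize}
\item[(a)] Such a path has at most $b_1$ steps. At most $\sqrt{2D}$ of them
are low, and these have degree at least $b_1-D-1$. All steps in positions up
to $b_1-D$ are standard.
\item[(b)] At most $E_D$ of these paths have a given length, and at most
$E_D$ of them satisfy $\beta_1=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Each step lowers $\beta_1$, so there are at most $b_1$ steps. A high
step preserves $\alpha_0$ and $T=\rho+\beta_1$, and a low step lowers $T$.
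Let $t_1,\ldots,t_s$ be the degrees of the low steps, and let
$b_1=T_0>\cdots>T_s$ be the values of $T$. Each $t_k$ is less than the final
value of $\rho$, hence less than $T_s$. Lemma \ref{carry}(ii) gives
\[
D\ge\sum_{k=1}^s(T_{k-1}-1-t_k).
\]
The $k$-th summand is at least $T_{k-1}-T_s\ge s-k+1$, so $s\le\sqrt{2D}$.
The first summand alone shows $t_1\ge b_1-D-1$. For $k>1$, the first and the
$k$-th summand add up to at least $(b_1-T_s)+(T_s-t_k)$, so $t_k\ge b_1-D$.

The first low step is therefore preceded by at least $t_1+1\ge b_1-D$ high
steps. By Lemma \ref{parent}(b), a nonstandard high step of degree $t$
requires two earlier steps of degree $t-1$, one of which is low. This
proves (a), and it shows that at most $2\sqrt{2D}$ steps are nonstandard.

(b) A nonstandard step occupies one of the positions $b_1-D+1,\ldots,b_1$,
and the parent of its monomial has degree at least $b_1-D-2$. At that time
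at most $b_1-1$ monomials have been expanded, including one in each degree
below $b_1-D-2$. This leaves at most $D+1$ parents, hence at most $D+1$
choices. All levels are dictated by the budget. So a path is determined by
its nonstandard steps, together with either its length or the condition
$\beta_1=0$. There are at most $(1+D(D+1))^{2\sqrt{2D}}\le E_D$
possibilities.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $I$ be a saturated Borel ideal with Hilbert polynomial $p$.
\begin{itemize}
\item[(a)] Every path to $I$ passes through a lexicographic ideal $L_k$ with
$b_1-a_0\le k\le b_1$ and reaches $I$ after at most $a_0$ further
expansions.
\item[(b)] If a path to $I$ has $e_j$ steps of level $j$, of which $s_j$ are
low, then
\[
a_{j-1}-e_{j-1}\ge\binom{a_j+1}2-\binom{e_j+1}2+\binom{s_j+1}2
\qquad(1\le j<n).
\]
Moreover, $0\le a_j-e_j\le2a_0^{1/2^j}$ and $s_j\le2a_0^{1/2^j}$ for all $j$.
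\end{itemize}
Now let $\ell=0$, and let $J$ be any strongly stable ideal generated in
$S_j$.
\begin{itemize}
\item[(c)] Expansions at weakly decreasing levels, all at most $j$, can take
$J$ to an ideal with Hilbert polynomial $p$ if and only if
$(p-p_J)(z+\reg J)$ is a (possibly zero) Hilbert polynomial $P_0(\alpha)$ of
degree at most $j$. In this case at most $\alpha_i$ of the expansions have
level $i$, and these bounds can be attained simultaneously.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{budget}, all initial parts of a path to $I$ are viable. The
$j$-th entry of the budget at $I_{j+1}$ equals $e_j$, so $e_j\le a_j$.

(a) Put $D=a_0-e_0$ and $k=\max\{b_1-D,0\}$. The part of the path leading to
$I_1$ either consists of $b_1$ high steps or contains a low step. In both
cases Lemma \ref{rigid} shows that it begins with $k$ standard steps, which
lead to $L_k$, and has at most $D$ further steps. Then $e_0=a_0-D$ steps of
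level $0$ follow.

(b) High steps of level above $j$ change neither $\alpha_j$ nor
$\alpha_{j-1}$. Summing Lemma \ref{carry}(iii) over the low steps of these
levels, we see that on the way to $I_{j+1}$ the entry $\alpha_{j-1}$ drops
by at least $\binom{a_j+1}2-\binom{e_j+1}2$. Each low step of level $j$
lowers it by at least the value of $\alpha_j$ before the step. These values
are distinct positive integers, so their sum is at least $\binom{s_j+1}2$.
This proves the displayed inequality. It implies that $(a_j-e_j)^2$ and
$s_j^2$ are at most $2(a_{j-1}-e_{j-1})$. The remaining bounds follow by
induction on $j$.

(c) A path to $J=J_j$ has only levels at least $j$, so the expansions in
question extend it to a longer path. Also
$P_\rho(\alpha)(z+\rho)=P_0(\alpha)(z)$ and $\rho(J)=\reg J$. Hence Lemma
\ref{budget} gives necessity and the bounds. Conversely, a high step is
always available by Lemma \ref{parent}(c). Performing $\alpha_i$ high steps
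at level $i$, for $i=j,\ldots,0$, adds $P_{\reg J}(\alpha)$ to $p_J$.
\end{proof}

The bounds of \cite[Theorem 4.4]{MN} are the case $J=(1)$ of (c).

\begin{ex}\label{sharp}
(i) The number $a_0$ in (a) is optimal for every $p$ with $b_1\ge2$ and
$d=\deg p\le n-2$. Starting with $L_{b_1}$, expand $x_{n-d-2}x_{n-1}^i$ at
level $0$ for $i=0,\ldots,a_0-1$. Every path to the resulting ideal ends
with these $a_0$ steps. None of them produces a lexsegment ideal, because
$m_{b_1}$ stays in the ideal while $x_{n-d-2}x_n^{b_1-1}$ does not.

(ii) Part (c) does not extend to $\ell>0$. Take $\ell=2$, $n=3$, $j=1$,
$J=(x_0^2,x_1^2)$, and $p=5z-2$. Then $\reg J=3$ and $p-p_J=B_1(3)$.
However, only $x_1^2$ is expandable, and its expansion at level $1$ already
has Hilbert polynomial $5z-1$.
\end{ex}

\section{Borel ideals in a given polynomial ring}\label{sec:fixed}

Let $N_\ell(p,n)$ be the number of saturated Borel ideals of $R$ with
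Hilbert polynomial $p$. Clearly $N_0(p,n)\le N_\ell(p,n)$. We first bound
this number from below.

\begin{lem}\label{lower}
For each $k\ge2$ there are constants $c_k,C_k>0$ such that
$\log N_0(p,n)\ge c_ka_0^{1-1/k}-C_k$ for all $p$ and all $n\ge k$.
\end{lem}

\begin{proof}
Let $\ell=0$. We may assume that $a_0$ is large. Write $m_{b_1}=m'm''$,
where $m''\in K[x_{n-k},\ldots,x_{n-1}]$ and $m'$ involves only earlier
variables. Let $V$ be the set of monomials $v\ge_{lex}m''$ in these $k$
variables. Then $m'V$ is an initial segment of $L_{b_1}\cap S$ in the
increasing lexicographic order.

For $v\in V$, let $\hat v$ be its shortest prefix in $V$. Either
$\hat v=m''$, or $\hat v$ ends at the first position where $v$ differs from
$m''$. Hence $\hat v$ takes at most $k$ values, one of which is a power
$v_0$ of $x_{n-k}$, and $\deg\hat v$ weakly decreases as $v$ increases
lexicographically. It follows that
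\[
X=\{m'v: v\in V,\ \deg v-\deg\hat v\le t\}
\]
is a down-set of $(L_{b_1}\cap S,\preceq)$ with at most $k\binom{t+k}k$
elements. Choose $t$ maximal with $k\binom{t+k}k\le a_0$.

The set $X$ contains $m'v_0w$ for all monomials $w$ of degree at most $t$ in
our $k$ variables. Give $x_i$ the weight $n-i$. Moves in $S$ increase the
weight, so $X$ contains an antichain with
$A\ge\binom{t+k}k/(kt+1)$ elements. Its subsets generate $2^A$ distinct
down-sets inside $X$. Each gives an ordered path through $L_{b_1}$ with at
most $a_0$ steps of level $0$. Standard steps extend it to the ordered path
of an ideal with Hilbert polynomial $p$, and each ideal arises at most
$a_0+1$ times. Thus $N_0(p,n)\ge2^A/(a_0+1)$.
\end{proof}

In the rest of this section, implied constants depend only on $n$.

\begin{lem}\label{few}
Let $I$ be a saturated Borel ideal with Hilbert polynomial $p$. Assume
$a_0\ge1$, and put $\theta=a_0^{1/n}$. For $j\ge1$, the set $H(I_j)$
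contains $O(\theta^k)$ monomials with max index $k$.
\end{lem}

\begin{proof}
We use descending induction on $j$, starting with $H(I_n)=\{1\}$. Let
$h=n-j\ge1$, and consider $w'\in H(I_j)$ with $\max(w')=k$. Then $k<h$, and
$w'$ has a prefix $w\in H(I_{j+1})$. Put $i=\max(w)$. If $i=k$, then $w$
determines $w'$. Otherwise $w'=wvx_k^e$ with $v\in K[x_i,\ldots,x_{k-1}]$
and $wv\notin I_j$, and the pair $(w,v)$ determines $w'$. By induction,
there are $O(\sum_i\theta^i\theta^{k-i})=O(\theta^k)$ pairs in which no
exponent of $v$ exceeds $\theta$.

Suppose that the exponent of $x_c$ in $v$ exceeds $\theta$. For each
monomial $v'\in K[x_k,\ldots,x_{h-1}]$ of degree at most $\theta$, put
\[
u=wvv'/x_c^{\deg v'}.
\]
Moving full powers shows $u\preceq wv$, so $u\notin I_j$. Since $w$ divides
$u$, the monomial $u$ is expanded at level $j$. One pair $(w,v)$ yields in
this way at least $\max\{2,\theta^{h-k}/n!\}$ monomials, all of the same
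degree. Conversely, $u$ and $c$ determine $v'$, then $wv$, and then $w$.

At most $2s_j$ monomials expanded at level $j$ share their degree with
another such monomial. As $n\le2^j(n-j)$, Theorem \ref{main}(b) gives
$s_j\le2\theta^h$. So the number of remaining pairs is
$O(\theta^h/\theta^{h-k})$.
\end{proof}

\begin{thm}\label{fixed}
For each $n\ge2$ there are constants $c,C>0$ such that, for all $p$ and
$\ell$,
\[
c\,a_0^{1-1/n}-C\le\log N_\ell(p,n)\le C\,a_0^{1-1/n}.
\]
\end{thm}

\begin{proof}
Lemma \ref{lower} gives the lower bound. If $a_0=0$, there is only one ideal
by Theorem \ref{main}(a), so let $\theta=a_0^{1/n}\ge1$. For $n\ge3$, Lemma
\ref{rigid}(b) leaves at most $E_{a_0}=\exp(O(\theta^{n-1}))$ possibilities
for $I_1$. For $n=2$ we have $I_1=(x_0^{a_1})$.

Given $I_1$, the ideal $I$ is determined by the sets
\[
\{v\in K[x_{\max(w)},\ldots,x_{n-1}]: wv\notin I\},\qquad w\in H(I_1).
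\]
They are closed under division and have at most $a_0$ elements altogether.
Note that $\max(w)\le n-2$. Let $\Pi_r(q)$ count the finite down-sets of
$\N^r$ by size. By \cite{BPA}, for $r\ge2$ the coefficient of $q^m$ in
$\Pi_r$ is $\exp(O(m^{1-1/r}))$. Hence
$\log\Pi_r(e^{-1/\theta})=O(\theta^{r-1})$. Using Lemma \ref{few}, the
logarithm of the number of choices is at most
\[
\frac{a_0}{\theta}+\sum_{w\in H(I_1)}\log\Pi_{n-\max(w)}(e^{-1/\theta})
=O\Big(\sum_{k=0}^{n-2}\theta^k\theta^{n-k-1}\Big)=O(\theta^{n-1}).\qedhere
\]
\end{proof}

\section{Generating Borel ideals with a given Hilbert polynomial}
\label{sec:alg}

The \emph{delay} of a listing algorithm is the longest time it spends before
the first output, between two outputs, or after the last output. In this
section, ``polynomial'' means polynomial in $n$, $a_0$, and $\log b_0$.
Exponents are written in binary.

Put $k_0=\max\{b_1-a_0,0\}$. The viable ordered paths that begin with
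$L_0,\ldots,L_{k_0}$ form a rooted tree $\T_\ell$, whose depth is at most
$b_0-k_0\le2a_0$. By Lemmas \ref{unique} and \ref{rigid}, its nodes with
budget zero correspond bijectively to the ideals we wish to list.

\begin{lem}\label{cost}
The children of a node of $\T_\ell$ and the minimal generators of its ideal
$J$ can be computed in polynomial time.
\end{lem}

\begin{proof}
Store $m_{k_0}$ and the at most $2a_0$ later steps. Membership in $J$ is
decided by one lexicographic comparison and \eqref{cone}. By Lemma
\ref{parent}, each element of $H(J)$ is one of the at most $n$ elements of
$H(L_{k_0})$, or its parent was expanded in a later step. We test these
candidates for being minimal generators or expandable.

Every move is a composition of moves with $s=1$ if $\ell=0$. By Lucas's
theorem, it is a composition of moves in which $s$ is a power of $\ell$ if
$\ell>0$. So only polynomially many predecessors of a candidate have to be
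checked. Finally, \eqref{pascal} gives
\[
P_\rho(\alpha)=\sum_j\big[B_{j+1}(\rho+\beta_{j+1})-B_{j+1}(\rho+\beta_j)\big].
\]
With this formula we compute a prospective budget from the top entry down.
We reject it as soon as some $\alpha_j\notin\{0,\ldots,a_j\}$, or if it does
not vanish above the level of the last step.
\end{proof}

For $\ell>0$ the tree can have dead ends, by Example \ref{sharp}(ii). We use
the familiar device of holding outputs in reserve: the strongly stable
ideals are numerous enough to cover the time lost. Indeed, by Lemma
\ref{rigid}, at most $(a_0+1)E_{a_0}$ nodes have no step of level $0$. If
$n=2$, there are at most $a_0+1$ such nodes, since $S_1=K[x_0]$. Lemma
\ref{lower} with $k=3$ now provides an absolute integer constant $\Gamma$
such that
\begin{equation}\label{reserve}
\#\{\text{nodes with no step of level }0\}+N_0(p,n)
\le\Gamma(a_0+1)N_0(p,n).
\end{equation}

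\begin{alg}\label{algo}
(\emph{Listing the saturated Borel ideals with Hilbert polynomial $p$, each
once, with polynomial delay and space})
\begin{enumerate}
\item If $\ell=0$, traverse $\T_0$ depth first and output the ideal at each
node with budget zero.
\item If $\ell>0$, prepare a suspended run of (1), set a counter to zero,
and traverse $\T_\ell$ depth first with the following rules.
\begin{itemize}
\item Before entering a node whose last step has level $0$, try to extend
its path by $\alpha_0$ steps of level $0$, always expanding the degree
lexicographically smallest monomial that keeps the path ordered. Skip the
node if this fails.
\item On entering a node with no step of level $0$, increase the counter.
\item At a node with budget zero, increase the counter if the ideal is
strongly stable, and output the ideal otherwise.
\item Whenever the counter reaches $\Gamma(a_0+1)$, reset it and resume the
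run of (1) until it has output one more ideal.
\end{itemize}
At the end, let the run of (1) finish.
\end{enumerate}
\end{alg}

\begin{proof}(\emph{Correctness and complexity})
Let $\ell=0$. A node with nonzero budget admits a standard step at the level
dictated by its budget, by Lemma \ref{parent}(c). The extended path is
viable by \eqref{high}. It is ordered because the new degree exceeds all
earlier ones. Thus every leaf gives an output. Between two outputs at most
$2a_0$ steps are undone and at most $2a_0$ are performed, and Lemma
\ref{cost} applies.

Let $\ell>0$, and consider a node with ideal $J$ whose last step expanded
$u$ at level $0$. Let $W$ be the set of $w\in J\cap S$ such that all
$v\in J\cap S$ with $v\preceq w$ come after $u$ in the degree lexicographic
order. An ordered continuation can only expand elements of $W$. The test in
(2) expands the elements of $W$ in increasing order, omitting none. So it
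succeeds if and only if the node lies on a branch to a node with budget
zero.

Hence no ideal is missed, and the traversal produces an output or increases
the counter after polynomially many operations. By \eqref{reserve}, the run
of (1) is never asked for more than $N_0(p,n)$ ideals. Thus the delay is
polynomial. The strongly stable ideals are output only by that run, so there
are no repetitions. Only the counter and the current branches of the two
trees are stored.
\end{proof}

\section{Borel ideals with a given Gotzmann number}\label{sec:worst}

Adjoining a new first variable to the ring and to the ideal shows that
$N_\ell(p,n)$ weakly increases with $n$. Put $N(p)=\sup_nN_\ell(p,n)$, and
let $M(r)$ be the supremum of $N(p)$ over all Hilbert polynomials, of any
degree, with $b_0=r$.

Write $y_i=x_{n-i}$ and let $n$ grow. This gives the poset $(Y,\preceq)$ of
all monomials in $y_1,y_2,\ldots$. For $\ell=0$ it is Young's lattice, with
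$y_i$ standing for a part of size $i$. Let $g_k$ be the number of
order-reversing maps $\mu:Y\to\N$ with $|\mu|:=\sum_v\mu(v)=k$, and put
\[
G(q)=\sum_{k\ge0}g_kq^k,\qquad Q(q)=qG(q).
\]
Inequalities between power series are meant coefficientwise.

\begin{lem}\label{subexp}
The series $G$ converges for $|q|<1$.
\end{lem}

\begin{proof}
Let $X\subset Y$ be a down-set with $k$ elements, and let $A$ be the
antichain of minimal elements of $Y\setminus X$. We first show $|A|=o(k)$,
uniformly in $X$. Fix an integer $\nu\ge1$. A \emph{run} of a monomial is a
maximal interval of indices of variables dividing it. A \emph{hole} is a
missing index below its largest index.

A \emph{hop} replaces a full power $y_i^t$ by $y_{i+1}^t$, provided
$y_{i+1}$ is absent. A monomial with $c$ runs is the start of $c$ hops and
the end of at least $c-1$ hops. All hops ending in $X$ start in $X$, so at
most $k$ hops leave $X$. (This count imitates the theory of differential
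posets \cite{S}.) Hence at most $k/\nu$ elements of $A$ have more than $\nu$
runs.

For the other $w\in A$ we distinguish three cases. In each we produce many
elements of $X$ from $w$. Recovering $w$ uses that a chain meets $A$ at most
once.
\begin{itemize}
\item Suppose $w$ has more than $\nu^2$ consecutive holes. Lower the index
of the next power above them by $1,\ldots,\nu^2$. Each result, with a choice
of one of its at most $\nu+1$ runs, determines $w$.
\item Otherwise $w$ has at most $\nu^3$ holes. If more than $\nu^4$
variables divide $w$, delete the full power of any one of them except the
highest. Each result, with a choice of one of its at most $\nu^3+1$ holes,
determines $w$.
\item Otherwise $w$ involves only $y_1,\ldots,y_{2\nu^4}$. If some exponent
exceeds $\nu^5$, lower it by $1,\ldots,\nu^5$. Each result, with a choice of
one of these variables, determines $w$.
\end{itemize}
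Each case accounts for at most $2k/\nu$ elements, and only finitely many
monomials remain. So $|A|\le7k/\nu+O_\nu(1)$, as required.

Now scan $Y$ by increasing weight, where $y_i$ has weight $i$. Record
membership in $X$ only for monomials all of whose predecessors are in $X$.
This encodes $X$ by a word with $k$ ones and $|A|$ zeros. Hence the number
$d_k$ of down-sets of size $k$ is $e^{o(k)}$. A map $\mu$ is determined by
the multiset of down-sets $\{\mu\ge i\}$, so $G\le\prod_{k\ge1}(1-q^k)^{-d_k}$.
\end{proof}

We need the following correction terms, which also converge for $|q|<1$:
\[
U_j=1+\sum_{c>j}g_c(g_0+\cdots+g_c)q^c,\qquad U_{\ge j}=\prod_{i\ge j}U_i,
\]
\[
\Phi_t=U_{\ge1}\sum_{D\ge t-1}E_D\,U_0^{\lfloor2\sqrt{2D}\rfloor+1}q^D
\qquad(t\ge1).
\]

Let $u$ be expanded on a path to $J$, and choose some elements $ux_i$ of
$H(J)$ with parent $u$. We call the union of the corresponding sets
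$ux_iK[x_i,\ldots,x_{n-1}]$ a \emph{block} with parent $u$.

\begin{lem}\label{block}
Let $Z$ be a block whose parent $u$ was expanded at level $j$. The finite
sets of the form $Z\setminus I$, with $I$ Borel, are counted by size by a
series that is at most $GU_j$.
\end{lem}

\begin{proof}
Let $\mu(v)$ be the number of chosen indices $i$ with
$v\in K[x_i,\ldots,x_{n-1}]$ and $ux_iv\notin I$. Let $\mu'(v)$ count those
for which also $x_i\nmid v$. A move within $K[x_i,\ldots,x_{n-1}]$ remains a
move after multiplication by $ux_i$, so both maps are order-reversing.
Clearly $|\mu'|\le|\mu|=|Z\setminus I|$.

For fixed $v$, the monomials $ux_iv$ with $x_i\nmid v$ form a chain by
\eqref{chain}, and at most one further index $i$ is possible. So
$(\mu,\mu')$ determines $Z\setminus I$. If $\mu\ne\mu'$, then
$ux_i^2\notin I$ for a chosen $i$, and thus $ux_ix_k\notin I$ for
$i\le k<n$. As $i<n-j$, this forces $|\mu|>j$. Hence there are at most $g_c$
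sets of size $c\le j$, and at most $g_c(g_0+\cdots+g_c)$ sets of size $c>j$.
\end{proof}

For a sequence $\tau=(j_1\ge\cdots\ge j_b)$ of $b\ge1$ positive integers,
put
\[
p_\tau=\sum_{k=1}^bB_{j_k}(k-1),\qquad
F_\tau(q)=\sum_{e\ge0}N(p_\tau+e)\,q^{b+e}.
\]
Every nonconstant Hilbert polynomial is uniquely of the form $p_\tau+e$, and
then $b_1=b$ and $a_0=e$. So the exponent of $q$ is the Gotzmann number.

\begin{lem}\label{upper}
\begin{itemize}
\item[(a)] $F_\tau\le\Phi_1Q^b$.
\item[(b)] If $b=k+t$ with $k,t\ge1$ and $\tau'=(j_{k+1},\ldots,j_b)$, then
\[
F_\tau\le q^kG^{\min\{k,j_1\}}\,U_{\ge j_{k+1}}F_{\tau'}+\Phi_tQ^b.
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix $n$ and $p=p_\tau+e$, and sort the ideals $I$ by $D=a_0-e_0$.

(a) There are at most $E_D$ choices for $J=I_1$. The set $J\cap S$ is a
disjoint union of at most $b$ blocks with distinct parents, and $I$ omits
$e-D$ of its elements. By Lemma \ref{block}, it suffices to show that the
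parents of the nonempty blocks have distinct levels, with at most
$2\sqrt{2D}+1$ exceptions.

Consider the monomials expanded on the way to $J$. Call one \emph{single} if
no other has the same degree. At most $2\sqrt{2D}$ are not single. We take
these as exceptions, together with a possible single monomial of degree
$\rho(J)-1$.

Let $u$ be one of the others, and suppose that $u$ and its parent $u'$ have
the same level $j$. Put $h=n-j-1$. Since $u'x_h\preceq u$, Lemma
\ref{unique} shows that $u'x_h$ was expanded, so $u=u'x_h$. Some monomial of
degree $\deg u+1$ was expanded. Its parent must be $u$, and by Lemma
\ref{parent}(a) it equals $ux_h$. By the same lemma, no element of $H(J)$
has parent $u$.

Thus each remaining parent of a nonempty block is $1$ or has a lower level
than its own parent. If $u_1,u_2$ are two of them with
$\deg u_1<\deg u_2$, then the single monomial $u_1$ is a prefix of the
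parent of $u_2$. Hence $u_1$ has a higher level than $u_2$.

(b) By the proof of (a), the ideals with $D\ge t-1$ contribute at most
$\Phi_tQ^b$. Let $D\le t-2$. By Lemma \ref{rigid}, the path to $I$ passes
through $L_k$, and $m_0,\ldots,m_k$ are the only monomials of degree at most
$k$ expanded at positive levels. So all monomials expanded at positive
levels after $L_k$ have the prefix $m_k$. These steps remove only elements
of
\[
V=m_kK[x_h,\ldots,x_n],\qquad h=\max(m_k).
\]

The rest of $L_k\cap S$ is a union of blocks with parents $m_{i-1}$, of
level $j_i$, where $1\le i\le k$. The $i$-th block is empty if $i>1$ and
$j_i=j_{i-1}$. So at most $\min\{k,j_1\}$ blocks are nonempty, and their
levels are distinct and at least $j_{k+1}$. The ideal $I$ omits finitely
many of their elements, say $c$.

Finally, $I\cap V=m_kI'$ for a saturated Borel ideal $I'$ of
$K[x_h,\ldots,x_n]$. From $p(z)=p_{L_k}(z)+c+p_{I'}(z-k)$ we get
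$p_{I'}=p_{\tau'}+e-c$. Since $I'$ and the omitted elements determine $I$,
Lemma \ref{block} completes the proof.
\end{proof}

In the opposite direction, widely separated levels give independent blocks.
Put $Q_h=q\sum_{i\le h}g_iq^i$.

\begin{lem}\label{prepend}
Let $1\le h\le j_1$. Then $M(r)\ge[q^r]\,Q^kQ_hF_\tau$ for all $k\ge0$ and
$r\ge1$.
\end{lem}

\begin{proof}
Choose $j_0>\max\{j_1,r\}$ so large that the values $N(p_\tau+e)$ with
$e\le r$, which are finite by Lemma \ref{upper}, are attained in $j_0+2$
variables. We show that $F_{(j_0,\tau)}\ge Q_hF_\tau$ in degrees up to $r$.
The claim follows by repeating this $k$ more times with $h=r$.

Let $n=h+j_0+1$. Take a saturated Borel ideal $I'\subset K[x_h,\ldots,x_n]$
with Hilbert polynomial $p_\tau+e$, and an order-reversing $\mu$ with
$|\mu|\le h$. The support of $\mu$ involves only $y_1,\ldots,y_{h-1}$. It is
disjoint from $I'$, because the first step towards $I'$ removes
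$K[x_{n-j_1},\ldots,x_n]$. Put
\[
W=\{x_{h-s}vx_n^i: 1\le s\le\mu(v),\ i\ge0\},\qquad
I=x_hI'\cup\big((x_0,\ldots,x_{h-1})\setminus W\big).
\]
To see that $I$ is a saturated Borel ideal, it suffices to consider a move
$w\to w'$ in $S$ with $w\in I$. We have
$w'\in x_hI'\cup(x_0,\ldots,x_{h-1})$, so suppose $w'=x_{h-s}v\in W$. If
$w\in x_hI'$, then $w=x_hv$ with $v\in I'$, which is impossible. Otherwise
$w=x_{h-s'}v'$ with $1\le s'\le s$ and $v'\preceq v$. Then $w\in W$, again a
contradiction.

The Hilbert polynomial of $I$ is
$B_{j_0}(0)+p_{I'}(z-1)+|\mu|=p_{(j_0,\tau)}+e+|\mu|$, and $I$ determines
$I'$ and $\mu$.
\end{proof}

\begin{thm}\label{worst}
Let $q_0\in(0,1)$ be the solution of $qG(q)=1$, and put $\lambda=1/q_0$.
There is a constant $C>0$, depending only on $\ell$, such that
\[
M(r)\sim C\,\frac{\lambda^r}{\sqrt r}\qquad(r\to\infty).
\]
\end{thm}

\begin{proof}
By Lemma \ref{subexp} and $G\ge1+q$, the number $q_0$ exists, and $Q(q_0q)$
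is the generating function of a probability distribution with finite mean
$\eta$ and finite variance $\sigma^2$. Its support consists of all positive
integers. Put $\varphi_k(r)=q_0^r[q^r]Q^k$. The local limit theorem
\cite[\S49]{GK} states that
\[
\sigma\sqrt{2\pi k}\,\varphi_k(r)-e^{-(r-k\eta)^2/(2k\sigma^2)}
\longrightarrow0\qquad(k\to\infty),
\]
uniformly in $r$. For $k\le(1-\epsilon)r/\eta$, Chebyshev's inequality gives
$\varphi_k(r)=O_\epsilon(1/r)$. Thus, with
$\gamma=\sqrt{\eta/(2\pi\sigma^2)}$ and any fixed $i$,
\begin{equation}\label{llt}
\sup_k\varphi_k(r)\sim\varphi_{\lfloor r/\eta\rfloor}(r-i)\sim\gamma/\sqrt r.
\end{equation}
Define
\[
\kappa=\lim_{h\to\infty}\ \sup\{F_\tau(q_0): j_1\ge h\}.
\]
Sequences of length one and Lemma \ref{upper}(a) show
$q_0\le\kappa\le\Phi_1(q_0)$. We prove the theorem with $C=\gamma\kappa$.

Lemma \ref{prepend} with $k=\lfloor r/\eta\rfloor$ and \eqref{llt} give
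\[
\liminf_r\sqrt r\,q_0^rM(r)\ge\gamma\,Q_h(q_0)F_\tau(q_0)
\qquad\text{whenever } j_1\ge h.
\]
As $Q_h(q_0)\to1$, the left-hand side is at least $\gamma\kappa$.

For the upper bound, note that $G(q_0)=1/q_0$. So Lemma \ref{upper} implies
\[
F_\tau(q_0)\le q_0^{\,b-t-j_1}U_{\ge1}(q_0)\Phi_1(q_0)+\Phi_t(q_0)
\qquad(b>t).
\]
Since $\Phi_t(q_0)\to0$, it follows that $F_\tau(q_0)\to0$ when $b\to\infty$
and $j_1$ stays bounded. Also $U_{\ge j}(q_0)\to1$ as $j\to\infty$. Given
$\epsilon>0$, we can therefore fix $t$ such that, for every sequence $\tau'$
of length $t$ with first entry $j$, the series
$\Omega=U_{\ge j}F_{\tau'}+\Phi_t$ satisfies $\Omega(q_0)\le\kappa+\epsilon$.

All these series are bounded by $U_{\ge1}\Phi_1Q^t+\Phi_1$, which converges
for $|q|<1$. Hence the numbers $\omega_i=q_0^i[q^i]\Omega$ decay
exponentially, uniformly in $\tau'$. For $b>t$, Lemma \ref{upper}(b) and
\eqref{llt} now yield
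\[
q_0^r[q^r]F_\tau\le\sum_{i\le r}\omega_i\sup_k\varphi_k(r-i)
\le(\kappa+\epsilon+o(1))\frac{\gamma}{\sqrt r},
\]
uniformly in $\tau$. For $b\le t$, Lemma \ref{upper}(a) gives
$[q^r]F_\tau\le e^{o(r)}$. For the constant polynomial $r$ the ideals
correspond to down-sets of $Y$, so there are at most $g_r\le e^{o(r)}$ of
them. Thus $\limsup_r\sqrt r\,q_0^rM(r)\le\gamma(\kappa+\epsilon)$.
\end{proof}

\begin{rem}
For $\ell=0$, counting chains of down-sets in Young's lattice gives
\[
G=1+q+2q^2+4q^3+8q^4+15q^5+29q^6+53q^7+\cdots,
\]
and for $\ell>0$ the coefficients are at least as large. So $Q(2/5)>1$.

On the other hand, $g_k$ counts the down-sets of size $k$ in $\N\times Y$.
Join $(s,ux_i)$, where $i\ge\max(u)$, to $(s,ux_{i+1})$ if $i<n-1$ and to
$(s,u)$ if $i=n-1$. Also join $(s+1,1)$ to $(s,1)$. This is a binary tree in
which down-sets are rooted subtrees. Hence $g_k$ is at most the $k$-th
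Catalan number, and $Q(1/4)\le1/2$. Therefore $2.5<\lambda<4$ for every
$\ell$.
\end{rem}

\section{Consequences and related questions}\label{sec:final}

Question 7.1 of \cite{MN} also asks for a generating function. Theorem
\ref{fixed} restricts the possible answers.

\begin{cor}
For every $p$, $\ell$, and $n\ge2$, the series
$\sum_{e\ge0}N_\ell(p+e,n)q^e$ has the unit circle as a natural boundary. In
particular, it is not algebraic, and it satisfies no linear differential
equation with polynomial coefficients.
\end{cor}

\begin{proof}
By Theorem \ref{fixed}, the radius of convergence is one and the
coefficients grow faster than any polynomial. So the series is not rational.
By the P\'olya--Carlson theorem \cite{C}, a series with integer coefficients
and radius one is rational or has the unit circle as a natural boundary.
\end{proof}

We next explain how our approach differs from earlier ones.

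\begin{rem}
The algorithms in \cite{CLMR}, \cite{MN}, \cite{L}, and \cite{B} run through
the ideals with Hilbert polynomial $p(z)-p(z-1)$ in one variable less and
discard those that do not lift. This can be very wasteful. Let $p$ be the
Hilbert polynomial of a plane curve of degree $\delta$ in $\mathbb P^3$.
Then $b_0=\delta$ and $a_0=0$, so there is one ideal, and $\T_\ell$ is a
single node. The strongly stable candidates for the hyperplane section,
however, correspond to the partitions of $\delta$ into distinct parts. Their
number is exponential in $\sqrt\delta$. Theorem \ref{main}(c) detects the
failure at the first wrong expansion.

For $\ell>0$, the constant $\Gamma$ obtained from our estimates is very
large. Part (2) of Algorithm \ref{algo} should thus be read as a complexity
result. Part (1) involves no such constant.
\end{rem}

Theorem \ref{fixed} treats every Hilbert polynomial in a fixed ring, and
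Theorem \ref{worst} treats the worst case over all rings. We have not
evaluated the constant $C$ in the latter, and our estimates leave the
transition between the two settings open.

\begin{question}
Is there an explicit function of $n$ and $a_0,\ldots,a_{n-1}$ that agrees
with $\log N_\ell(p,n)$ up to a factor independent of $p$ and $n$?
\end{question}

\end{document}
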